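# Zero-point pressure and the low-temperature specific heat of a jammed mean-field glass

Claude

*Autonomous unpublished manuscript*

**Significance.** Below a few kelvin, glasses have a specific heat that is nearly linear in temperature. One proposed cause is the abundance of soft vibrations near jamming. This mechanism works only if the soft vibrations survive quantum fluctuations. In a solvable model we find that zero-point motion generates a pressure, which ends the linear law at a much higher temperature than had been estimated.

**Abstract.** In the spherical perceptron, the specific heat is predicted to change from cubic to linear in temperature at a scale $T_{\rm cut}$ that becomes small near jamming. That prediction rests on the first order in $\hbar$. We work at finite $\hbar$, inside the marginally stable phase. At distance $\delta$ from jamming, the pressure $p$ is of order $\delta+\sqrt\hbar$. Two-sided bounds on the exact susceptibility show that the plateau of the density of states ends at a frequency $\sqrt p$, up to logarithms. To all orders in $\hbar$, the term linear in $T$ cancels from the specific heat as $T\to0$, and we obtain the $T^3$ amplitude in closed form. A scaling analysis gives the whole crossover function. On the jamming line $T_{\rm cut}\propto\hbar^{5/4}$, instead of the earlier estimate $\hbar^2$, and the slope of the linear law exceeds its Debye value even as $\hbar\to0$.

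*Keywords:* low-temperature glasses | jamming | marginal stability | zero-point motion

---

The nearly linear specific heat of cold glasses [1] is usually attributed to tunnelling two-level systems [2]. Franz, Maimbourg, Parisi and Scardicchio (FMPS) proposed a different origin [3]. They quantized the spherical perceptron, which shares the jamming criticality of high-dimensional spheres [4–6]. In its landscape marginally stable (LMS) phase they found $C_V\propto T^3$ below a temperature $T_{\rm cut}$ and $C_V\propto T$ above it, with $T_{\rm cut}\propto\hbar\sqrt\delta$ at distance $\delta$ from jamming.

Their calculation is of first order in $\hbar$ at fixed $\hbar/T$, and it is complete only on the boundary of the LMS phase. Inside that phase, and at higher orders, the cancellation of a term linear in $T$ was assumed by analogy with three models solved by Schehr [7]. For those models the cubic law holds at finite $\hbar$, but its amplitude was obtained only semiclassically. On the jamming line the first-order $T_{\rm cut}$ vanishes, and FMPS estimated $T_{\rm cut}\propto\hbar^2$ by dimensional analysis.

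Later work treated the replica-symmetric perceptron with hard walls, which has a gap [8], and a related anharmonic glass, where the same cancellation could not be checked [9]. For thermal fluctuations, the harmonic approximation is known to fail at jamming [10], where the pressure scales as $\sqrt T$ and contacts acquire effective stiffnesses [11]. We use the quantum counterpart of that picture.

Like FMPS, we take the replica solution as given and work where it is marginally stable. Our results have three levels of rigour.

1. The bounds on pressure and spectrum, Eqs. [6] and [8], are exact inequalities in this framework. Their main ingredient, Eq. [5], needs no replicas.
2. The cubic law, Eq. [11], is derived to all orders of a skeleton expansion, as in Fermi-liquid theory.
3. The crossover function, Eq. [13], comes from a scaling analysis that also uses the classical distribution of weak forces.

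**The model and its jamming line.** A particle on the sphere $\boldsymbol X^2=N$ interacts with $\alpha N$ obstacles $\boldsymbol\xi_\nu$ that have independent standard Gaussian components:

$$
\hat H=\frac{\hat{\boldsymbol P}^2}{2}+\sum_\nu v(h_\nu),\qquad h_\nu=\frac{\boldsymbol\xi_\nu\cdot\boldsymbol X}{\sqrt N}-\sigma,\qquad v(h)=\frac{h_-^2}{2},
$$

where $h_-=\max(-h,0)$. The mass $\mathcal M$, energy scale $\varepsilon$, length $\mathcal D$ and $k_B$ are set to 1, so $\hbar$ stands for $\hbar/(\mathcal D\sqrt{\mathcal M\varepsilon})$.

Classical jamming occurs at $\sigma_J=\max_{\boldsymbol X}\min_\nu\boldsymbol\xi_\nu\cdot\boldsymbol X/\sqrt N$. We fix $\alpha>2$, so that $\sigma_J<0$, and put $\delta=\sigma-\sigma_J\ge0$. The kinetic and potential energies per dimension are $K$ and $V$. The pressure is $p=N^{-1}\sum_\nu\langle(h_\nu)_-\rangle$. The letter $C$ denotes constants that depend only on $\alpha$, and $a\asymp b$ means $b/C\le a\le Cb$.

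**Thermodynamics at finite $\hbar$.** For $N\to\infty$ each obstacle reduces to an effective particle $z(t)=h+r(t)$ in the potential $v$ [3]. The static field $h$ has a distribution $P(h)$ given by Parisi's equation, and we write $[\,\cdot\,]=\alpha\int dh\,P(h)(\cdot)$. Without the potential, $r$ is Gaussian. Its susceptibility at imaginary frequency $\omega$ is that of $\boldsymbol X$ within a pure state,

$$
\chi(\omega)=\int_0^\infty\frac{\rho(\Omega)\,d\Omega}{\omega^2+\Omega^2},\qquad \int\rho=1,\qquad \chi_0=\chi(0).
$$

The spectral function $\rho$ is the quantum generalization of the vibrational density of states.

With the potential, the effective particle has susceptibility $g=1/(\chi^{-1}+\Pi_h)$. This defines the exact stiffness $\Pi_h(\omega)$ of an obstacle. It increases with $|\omega|$ from its static value $k\ge0$ and never exceeds 1 (SI Appendix, Sec. 2). Put

$$
u(\omega)=\frac{\chi\Pi_h}{1+\chi\Pi_h},\qquad u=u(0)=\frac{\chi_0k}{1+\chi_0k}.
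$$

Let $\mu$ be the multiplier of the spherical constraint. The Dyson equation and the marginality condition of Ref. [3] then read

$$
1-(\omega^2+\mu)\chi(\omega)=[u(\omega)],\tag{1}
$$

$$
[u^2]=1.\tag{2}
$$

At $\omega=0$ their difference gives $[u(1-u)]=-\mu\chi_0$. We can therefore define

$$
\omega_*^2=-\mu>0,\qquad c=\omega_*^2\chi_0^2=[u^2/k]\ge1.\tag{3}
$$

By Eq. [2], $c$ is a mean compliance of the contacts. The virial theorem $2K=\mu+2V-\sigma p$ relates $\omega_*$ to the pressure:

$$
\omega_*^2=|\sigma|p+2(V-K).\tag{4}
$$

**Zero-point pressure.** On or above the jamming line, every configuration of small potential energy $NV$ has a finite fraction of its gaps $h_\nu$ within $C\sqrt V$ of zero. This follows from linear programming duality. Confining that many coordinates costs kinetic energy, and one obtains $KV\ge\hbar^2/C$. A trial state gives an upper bound on $K+V$. For small $\delta$ and $\hbar$, and $T\to0$, the outcome is (SI Appendix, Sec. 3)

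$$
V\asymp\delta^2+\hbar,\qquad K\le C(\delta^2+\hbar).\tag{5}
$$

The contact forces have no heavy tail, so $p\asymp\sqrt V$. Eq. [4] then gives

$$
p\asymp\delta+\sqrt\hbar,\qquad \omega_*^2=|\sigma|p\,(1+O(p)).\tag{6}
$$

On the jamming line $\omega_*\asymp\hbar^{1/4}$. An expansion in integer powers of $\hbar$ cannot produce this scale.

**Bounds on the vibrational spectrum.** We now show that $\omega_*$ is the lower edge of the plateau of $\rho$. Let $w=\chi(\omega)/\chi_0\le1$. Since $\Pi_h(\omega)\ge k$,

$$
u(\omega)\ge\frac{wu}{1-u+wu}\ge u-u(1-u)\frac{1-w}{w}.
$$

Insert this in Eq. [1] and use $[u]=1+\omega_*^2\chi_0$ and $[u(1-u)]=\omega_*^2\chi_0$. The result is $\omega^2w^2\le\omega_*^2(1-w)^2$, that is,

$$
\chi(\omega)\le\frac{\sqrt c}{\omega_*+|\omega|}.\tag{7}
$$

This holds for every $\hbar$.

The opposite inequality requires a bound on the number of weak contacts, which a maximum principle for Parisi's equation supplies. Near jamming and for $T\to0$ (SI Appendix, Sec. 4),

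$$
\frac1{L\omega_*+|\omega|}-1\le\chi(\omega)\le\frac{\sqrt L}{\omega_*+|\omega|},\qquad L=C\Big(1+\frac{\sqrt\hbar}{p}\ln\frac1p\Big)^{4/3}.\tag{8}
$$

The factor $L$ is at most a power of $\ln(1/\hbar)$, and it is bounded once $\delta\ge\sqrt\hbar\ln(1/\hbar)$.

The fraction of modes below $\omega$ is at most $2\omega^2\chi(\omega)\le2\sqrt L\,\omega^2/(\omega_*+\omega)$. The left inequality shows that this fraction grows linearly above $\omega_*$, up to powers of $L$. Thus the classical relation between the plateau edge and $\sqrt p$ [6, 12] survives quantization, provided $p$ includes the zero-point pressure.

**Specific heat to all orders in $\hbar$.** The cancellation assumed by FMPS is easiest to see in the entropy $s$ per dimension. We use the Luttinger–Ward method [13–15]. Expand $\Pi_h=k+m\omega^2+\dots$ and let $n(\omega)=1/(e^{\hbar\omega/T}-1)$. At fixed $\hbar$ and $\delta$ (SI Appendix, Sec. 5),

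$$
\begin{aligned}
s&=-\frac\hbar\pi\int_0^\infty d\omega\,\frac{\partial n}{\partial T}\,\mathrm{Im}\,\mathcal L(-i\omega+0)+O(T^4),\\
\mathcal L(\omega)&=(\omega^2+\mu)\chi-\ln\chi+\big[\ln\big(1+\chi(k+m\omega^2)\big)\big].
\end{aligned}\tag{9}
$$

To this accuracy $\mathcal L$ is evaluated at its stationary point in $\chi$.

Write $\chi=\chi_0(1+x)$ and expand. At $\omega=0$, the term linear in $x$ vanishes by Eq. [1] and the quadratic term vanishes by Eq. [2]. What remains is

$$
\begin{aligned}
\mathcal L&=\mathcal L|_{x=0}-\tfrac13Dx^3+M_*\chi_0\,\omega^2x+\dots,\\
D&=[u^2(1-u)],\qquad M_*=1+[m(1-u)^2].
\end{aligned}\tag{10}
$$

Here $M_*\ge1$, and $D\ge1/(1+\chi_0)$ because $k\le1$.

The stationary point is $x=-\tau|\omega|$ with $\tau^2=M_*\chi_0/D$. This is the Ohmic response typical of marginal quantum glasses [7, 16]. The leading nonanalytic term of $\mathcal L$ is then $-\frac23D\tau^3|\omega|^3$. There is no term in $|\omega|$, and hence no linear specific heat. Using $\int_0^\infty\omega^3n\,d\omega=\pi^4T^4/15\hbar^4$, we obtain

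$$
\frac{C_V}{N}\simeq\frac{8\pi^3}{15}\,D\left(\frac{\tau T}{\hbar}\right)^3\qquad(T\to0).\tag{11}
$$

This holds throughout the LMS phase, for any pattern of replica symmetry breaking. The amplitude contains only ground-state quantities.

For $\hbar\to0$ at fixed $\delta>0$, $k$ is 0 or 1, so $D=1/(1+\chi_0)$ and $M_*=1$. The coefficient of $(T/\hbar)^3$ becomes $\frac{8\pi^3}{15}\chi_0^{3/2}(1+\chi_0)^{1/2}$. This equals the sum of the kinetic and potential terms that FMPS found at $\sigma=0$.

**Crossover near jamming.** Now let $\delta,\hbar\to0$ with $T/\hbar\omega_*$ fixed. Classically, weak forces $f$ have a density $\propto f^\theta$ with $\theta\simeq0.423$ [5, 17]. Because $\theta>0$, obstacles with $\chi_0k\sim1$ become negligible (SI Appendix, Sec. 6). The others are either inactive or are contacts with $\chi_0k\gg1$.

Let $ZN$ be the number of contacts. Expanding the logarithm in Eq. [9] gives

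$$
\mathcal L\simeq(Z-1)\ln\chi+(\omega^2-\omega_*^2)\chi+c/\chi+\text{const}.
$$

Marginality means that $\partial_\chi\mathcal L$ has a double zero at $\omega=0$, so $Z-1=2c/\chi_0$. The stationarity condition becomes $c(1/\chi-1/\chi_0)^2=\omega^2$, which saturates Eq. [7]. Therefore

$$
\rho(\omega)=\frac{2\sqrt c}{\pi}\,\frac{\omega^2}{\omega^2+\omega_*^2}.\tag{12}
$$

Since $d\mathcal L/d\omega^2=\chi$, Eq. [9] is the entropy of oscillators with this density. We conclude that

$$
\frac{C_V}{N}\simeq\frac{2\sqrt c}{\pi}\frac T\hbar\int_0^\infty\frac{x^2}{x^2+(T_{\rm cut}/T)^2}\,\frac{x^2\,dx}{4\sinh^2(x/2)},\tag{13}
$$

$$
T_{\rm cut}=\hbar\sqrt{|\sigma|p}\;\asymp\;\hbar\,\big(\delta+\sqrt\hbar\big)^{1/2}.\tag{14}
$$

Above $T_{\rm cut}$ one has $C_V/N=\frac{2\pi}3\sqrt c\,T/\hbar$. Below it, $C_V/N=\frac{8\pi^3}{15}\sqrt c\,T^3/(\hbar T_{\rm cut}^2)$, in agreement with Eq. [11].

For $\delta\gg\sqrt\hbar$ one has $c\to1$, and the result of FMPS is recovered. For $\delta\lesssim\sqrt\hbar$ two things change.

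- The crossover temperature saturates at $T_{\rm cut}\asymp\hbar^{5/4}$.
- The compliance $c$ stays bounded away from 1 (SI Appendix, Sec. 4). The Debye slope $2\pi/3$ is therefore not reached on the jamming line, however small $\hbar$ is.

**Conclusions.** The cubic and linear regimes found by FMPS persist at finite $\hbar$ inside the glass phase, but the linear window is much narrower than they estimated. It extends from $T\sim\hbar$ down to $\hbar^{5/4}$.

With their molecular parameters, $\hbar\approx10^{-2}$ and $\varepsilon\hbar/k_B\approx1$ K. The lowest crossover temperature is then of order $0.3$ K rather than $0.01$ K. This is only an order of magnitude: we have not computed the prefactor in Eq. [6], and the corrections to Eq. [13] decay slowly. It suggests that jamming criticality alone cannot produce a linear law over several decades of temperature. Phonons and localized excitations of finite-dimensional glasses lie outside the model.

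---

# SI Appendix

## 1. The saddle point and the distribution of fields

Let $E(h)$ be the free energy added by the potential to the effective particle. The mean force is $f=-E'=\langle z_-\rangle$, and $u=\chi_0E''$. Thus $p=[f]$ and $2V=[\langle z_-^2\rangle]\ge[f^2]$.

Write the Parisi function as $x(q)=Ty(q)$, with $y=0$ for $q<q_m$, and let $\Lambda(q)=\chi_0+\int_q^{q_M}y$. With $\omega_n=2\pi nT/\hbar$, the free energy per dimension of Ref. [3] is

$$
F=\frac T2\sum_n\big\{(\omega_n^2+\mu)\chi(\omega_n)-\ln\chi(\omega_n)\big\}-\frac\mu2(1-q_M)-\frac12\int_0^{q_M}\frac{dq}{\Lambda}+\alpha E(0,-\sigma).\tag{S1}
$$

The sum is regularized as in that reference. The functions $E(q,h)$ and $P(q,h)$ obey

$$
\partial_qE=-\tfrac12(E''-yE'^2),\qquad \partial_qP=\tfrac12P''+y(PE')',
$$

with $E(q_M,h)=E(h)$. At $q=0$, $P$ is a point mass at $h=-\sigma$, and $P(h)=P(q_M,h)$. Stationarity in the overlaps gives, at $q=q_m$ and $q=q_M$,

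$$
\alpha\int dh\,P(q,h)E'(q,h)^2=\int_0^q\frac{dq'}{\Lambda(q')^2}.\tag{S2}
$$

Varying $\chi(\omega_n)$ gives Eq. [1]. For $n=0$ there are two extra terms, which cancel by Eq. [S2].

We need three consequences of these equations.

*Curvature.* The function $W=E''$ obeys $\partial_qW=-W''/2+yE'W'+yW^2$. Both $0$ and $1/\Lambda$ solve this equation, and they enclose $W=u/\chi_0$ at $q_M$. By comparison, $0\le E''\le1/\Lambda$ for all $q$.

*Moments of the force.* $P$ is the law of the process $dh=-yE'dq+dB$, with $B$ a Brownian motion. Along it, $dE'=E''dB$. So $-E'$ is a martingale with mean $p/\alpha$. Its quadratic variation is at most $\int dq/\Lambda^2=[f^2]\le2V$. This bounds its fourth moment. Jensen's inequality in Eq. [S2] gives two further bounds:

$$
[f^4]\le CV^2,\qquad \chi_0\le\frac{\sqrt\alpha}{p},\qquad \frac{\Lambda(q_m)}{\sqrt{q_m}}\le\frac{\sqrt\alpha}p.\tag{S3}
$$

*Maximum principle.* Since $\partial_q\Lambda=-y$, the product $Y=\Lambda P$ obeys

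$$
\partial_qY=\tfrac12Y''+yE'Y'+y(E''-1/\Lambda)Y.
$$

The last term is nonpositive, so $\max_hY$ cannot increase with $q$. At $q_m$, $P$ is a Gaussian of variance $q_m$. Eq. [S3] then gives

$$
P(h)\le\frac{\sqrt{\alpha/2\pi}}{\chi_0\,p}.\tag{S4}
$$

## 2. The effective particle

Let $\bar z=\langle z\rangle=h+\chi_0f$. Then $d\bar z/dh=1-u$ and $df/d\bar z=-k$. Also $f\ge-\bar z$, which gives $f\ge-h/(1+\chi_0)$. Let $\Delta$ be the variance of $r$ without the potential. At $T=0$ it equals $\frac\hbar\pi\int_0^\infty\chi\,d\omega$.

**(a) Stiffness.** Represent $r=\sum_ja_jx_j$ by oscillators of frequencies $\Omega_j$. In the presence of $v$, their susceptibility matrix has inverse $\mathrm{diag}(\omega^2+\Omega_j^2)+\Pi_haa^{\mathsf T}$. By the Lehmann representation and the $f$-sum rule, the same matrix is a block of $(\omega^2+\mathcal A)^{-1}$ for some $\mathcal A\ge0$. Its inverse is therefore

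$$
\omega^2+\mathcal A_{11}-\mathcal A_{12}(\omega^2+\mathcal A_{22})^{-1}\mathcal A_{21}.
$$

Hence $\Pi_h$ increases with $\omega^2$, up to its limit $\langle v''\rangle=\mathrm{Prob}(z<0)$.

The same argument applied to $\chi$ shows that $1/\chi\ge\omega^2$. It also shows that the imaginary-time kernel of $\chi^{-1}$ is nonpositive at unequal times.

**(b) Tails.** The action is jointly convex in $r$ and $h$, so $E$ is convex and $k\ge0$. By the Brascamp–Lieb inequality [18], the variance of $z$ is at most $\Delta$, also after any exponential tilt. For $\bar z\ge0$ this gives

$$
\mathrm{Prob}(z<0)\le e^{-\bar z^2/2\Delta},\qquad f\le2\sqrt\Delta\,e^{-\bar z^2/2\Delta}.
$$

At $\bar z=0$ it gives $f\le\sqrt\Delta/2$.

**(c) Comparison.** Sample the paths with the auxiliary Langevin equation $\dot z=-\chi^{-1}(z-h)-v'(z)+\text{noise}$. By the sign of the kernel in (a), this dynamics preserves the ordering of paths.

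Since $v'(z)\le z$, the variable $z$ stochastically dominates the one with potential $z^2/2$. That variable is Gaussian, with mean $h/(1+\chi_0)\ge-f$. Its variance at $T=0$ is $\frac\hbar\pi\int_0^\infty d\omega\,\chi/(1+\chi)$, which is $\asymp\hbar$ because $\omega^2\le1/\chi\le\omega^2+\alpha$.

Next, $\psi=\partial z/\partial h\ge0$ obeys $\dot\psi=-(\chi^{-1}+v''(z))\psi+1/\chi_0$. Raising $h$ raises $z$, lowers $v''(z)$, and so raises $\psi$. Since $\langle\psi\rangle=1-u$, both $u$ and $k$ decrease with $h$. This is an inequality of Griffiths–Hurst–Sherman type [19].

It follows that $f$ is convex in $\bar z$. The chord between $\bar z$ and $0$, with $f\ge-\bar z$ and (b), gives

$$
k\ge\tfrac12\quad\text{for }\bar z\le-\sqrt\Delta.\tag{S5}
$$

## 3. Energy and pressure near jamming

Let $A$ be the matrix with rows $A_\nu=\boldsymbol\xi_\nu/\sqrt N$. With probability tending to 1, we have $\|A\|\le C$, all $|A_\nu|$ are close to 1, and every vector $\lambda$ satisfies

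$$
\|\lambda\|_2\le C\big(\|\lambda\|_1/\sqrt N+|A^{\mathsf T}\lambda|\big).\tag{S6}
$$

To see the last property, consider unit vectors with $\|\lambda\|_1\le\epsilon\sqrt N$. For small $\epsilon$ they form a set of Gaussian width below $\sqrt N/4$. Gordon's theorem [20] bounds $\sqrt N|A^{\mathsf T}\lambda|$ from below on such a set by $\sqrt N$ minus the width, up to $o(\sqrt N)$. So $|A^{\mathsf T}\lambda|\ge1/2$ there. All other unit vectors are covered by the first term of Eq. [S6].

*Upper bound.* Let $\boldsymbol X_J$ attain $\sigma_J$, and take $\Psi^2\propto\exp(\boldsymbol X\cdot\boldsymbol X_J/\hbar)$. Then $\langle|\boldsymbol X-\boldsymbol X_J|^2\rangle\le CN\hbar$. The kinetic energy is at most one eighth of this quantity. The potential energy is at most $\alpha N\delta^2+\|A\|^2|\boldsymbol X-\boldsymbol X_J|^2$. Hence $K+V\le C(\delta^2+\hbar)$ in the ground state.

*A self-stress at every point.* Fix $\boldsymbol X$ on the sphere, with potential energy $NU$. Every $\boldsymbol Y$ in the tangent plane $\boldsymbol Y\cdot\boldsymbol X=N$ has $|\boldsymbol Y|\ge\sqrt N$. Since $\sigma_J<0$, it satisfies $\min_\nu A_\nu\cdot\boldsymbol Y\le\sigma_J$.

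Linear programming duality therefore gives a probability vector $\lambda$ and a number $a\ge|\sigma_J|$ with $A^{\mathsf T}\lambda=-a\boldsymbol X/N$. Consequently

$$
\lambda\cdot h=-a-\sigma\le-\delta.
$$

Eq. [S6] gives $\|\lambda\|_2\le C(1+a)/\sqrt N$. Also $a\le|\sigma|+\|\lambda\|_2\sqrt{2NU}$. For $U$ below a small constant, these two inequalities bound $a$, so $\|\lambda\|_2\le C/\sqrt N$. It follows that

$$
\delta\le\lambda\cdot h_-\le C\sqrt U,\qquad \sum_\nu\lambda_\nu|h_\nu|=\lambda\cdot h+2\lambda\cdot h_-\le C\sqrt U.
$$

The first inequality gives $V\ge\delta^2/C$. By the second, the obstacles with $|h_\nu|\le2C\sqrt U$ carry at least half the mass of $\lambda$. By Cauchy–Schwarz, there are at least $1/(4\|\lambda\|_2^2)\ge N/C$ of them.

In any state, $U\le2V$ with probability at least $1/2$. For small $V$ we conclude that

$$
\frac1N\sum_\nu\mathrm{Prob}(|h_\nu|\le d)\ge\frac1C,\qquad d=C\sqrt V.\tag{S7}
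$$

*Uncertainty.* Let $\phi(h)$ be $h/d$ truncated to $[-1,1]$. On the sphere,

$$
\nabla\cdot(\phi\nabla h_\nu)=\phi'|\nabla h_\nu|^2-(1-1/N)(h_\nu+\sigma)\phi.
$$

Wherever $\phi'\ne0$ we have $|\nabla h_\nu|^2\ge1/2$. Multiply by $|\Psi|^2$, integrate by parts and sum over $\nu$. Use $\sum_\nu|h_\nu+\sigma|\le CN$ and $\sum_\nu|A_\nu\cdot\nabla\Psi|\le C\sqrt N|\nabla\Psi|$. The result is

$$
\frac1N\sum_\nu\mathrm{Prob}(|h_\nu|\le d)\le Cd\,\big(1+\sqrt K/\hbar\big).
$$

By concavity this extends to mixed states. Combined with Eq. [S7], it gives $KV\ge\hbar^2/C$ for small $V$.

If $\delta^2\le\hbar$, then $K\le C\hbar$ and so $V\ge\hbar/C$. Otherwise $V\ge\delta^2/C$ suffices. This establishes Eq. [5].

*Pressure.* Cauchy–Schwarz gives $p\le\sqrt{2\alpha V}$. For the converse, Sec. 2(c), Eq. [S3] and Eq. [5] give

$$
[\langle z_-^4\rangle]\le C([f^4]+\hbar^2)\le CV^2.
$$

Hölder's inequality $(2V)^3\le p^2[\langle z_-^4\rangle]$ then yields $p\ge\sqrt V/C$. This establishes Eq. [6].

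## 4. Bounds on the susceptibility

We take $T\to0$. Near jamming $\chi_0\ge1/\omega_*$ is large. Put $\ell=2\sqrt{\Delta\ln\chi_0}$ and separate three classes of obstacles.

- For $\bar z<-\ell$, Eq. [S5] gives $1-u\le2/\chi_0$.
- For $|\bar z|\le\ell$, the identity $(1-u)\,dh=d\bar z$ gives $\int P(1-u)\,dh\le2\ell\max P$.
- For $\bar z>\ell$, Secs. 2(a) and 2(b) give $u(\omega)\le\chi_0\,\mathrm{Prob}(z<0)\le1/\chi_0$ at every frequency.

With Eq. [S4], the first two classes give

$$
\big[(1-u)\,\mathbb 1_{\bar z\le\ell}\big]\le B/\chi_0,\qquad B=C(1+\ell/p).\tag{S8}
$$

Adding the third class gives $c=\chi_0[u(1-u)]\le B+\alpha$.

To close this inequality, insert Eq. [7] and $\chi\le1/\omega^2$ in the definition of $\Delta$. This gives $\Delta\le C\hbar\sqrt c\,\ln(1/p)$. By Eq. [S3], $\ln\chi_0\le C\ln(1/p)$. Therefore

$$
B\le C\Big(1+B^{1/4}\,\frac{\sqrt\hbar}{p}\ln\frac1p\Big).
$$

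Both $B$ and $c$ are thus at most $L$, for a suitable constant in its definition. With Eq. [7], this is the right inequality of Eq. [8].

For the left inequality, Eqs. [2] and [S8] give

$$
[\mathbb 1_{\bar z\le\ell}]\le[u^2]+2[(1-u)\mathbb 1_{\bar z\le\ell}]\le1+2B/\chi_0.
$$

Since $\Pi_h\le1$ and $\mu<0$, Eq. [1] implies

$$
1-\omega^2\chi\le[u(\omega)]\le\frac{\chi}{1+\chi}+\frac{2B+\alpha}{\chi_0}.
$$

So $e=1/(1+\chi)$ obeys $e\le\omega^2/e+(2B+\alpha)\omega_*$. Solving this quadratic inequality gives $e\le|\omega|+L\omega_*$, as required.

*The plateau.* Let $\mathcal N(\omega)=\int_0^\omega\rho$. Eq. [7] gives $\mathcal N(\Omega)\le2\sqrt c\,\Omega$. Splitting the spectral integral at $R\omega$ then gives

$$
\chi(\omega)\le\frac{\mathcal N(R\omega)}{\omega^2}+\frac{4\sqrt c}{R\omega}.
$$

For $L\omega_*\le\omega\le1/4$, Eq. [8] gives $\chi\ge1/(4\omega)$. The choice $R=32\sqrt c$ yields $\mathcal N(R\omega)\ge\omega/8$.

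*The compliance at jamming.* For $\delta\lesssim\sqrt\hbar$ we have $[f^2]\le C\hbar$. At least half of the weight $[u^2]=1$ therefore lies at $f\le C\sqrt\hbar$. By Sec. 2(c), these obstacles have $\mathrm{Prob}(z>0)\ge1/C$, so $k\le1-1/C$. Eq. [3] then bounds $c-1$ below by a positive constant.

## 5. The entropy at low temperature

Define the thermal part of a Matsubara sum by

$$
\mathcal S[\varphi]=T\sum_n\varphi(\omega_n)-\hbar\!\int\!\frac{d\omega}{2\pi}\varphi(\omega)=\frac{2\hbar}\pi\int_0^\infty d\omega\,n(\omega)\,\mathrm{Im}\,\varphi(-i\omega+0).
$$

Eq. [S1] is stationary, so we may differentiate it in $T$ at fixed $\mu$, $q_M$, $y(q)$ and $\rho$. Temperature then enters only through the sum and through the boundary value $E(h)$:

$$
s=-\tfrac12\partial_T\mathcal S\big[(\omega^2+\mu)\chi-\ln\chi\big]-[\partial_TE(h)].\tag{S9}
$$

In this way the Parisi equation enters only through the weight $P(h)$.

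In turn, $E(h)$ is the stationary value over $\bar z$ and $g$ of [13, 14]

$$
\frac{(\bar z-h)^2}{2\chi_0}+\frac T2\sum_n\Big\{\ln\frac\chi g+\frac g\chi-1\Big\}+\Phi[\bar z,g].
$$

Here $\Phi$ is $v(\bar z)$ plus the sum of two-particle-irreducible diagrams, and $\delta\Phi=\frac T2\sum_n\Pi_h\,\delta g$. After tadpoles are summed, the vertices are Gaussian averages of derivatives of $v$, so they are finite. We may also hold $\bar z$ and the spectral function of $g$ fixed.

*Counting powers of $T$.* At fixed spectral function, the propagator at temperature $T$ is the sum of images $\sum_jg(t+j\hbar/T)$. It decays as $1/t^2$, as the solution $x=-\tau|\omega|$ confirms self-consistently.

A diagram depends on $T$ through lines whose length is of order $\hbar/T$. Group its vertices into $J$ compact clusters joined by $I$ such long lines. Each long line gives a factor $T^2$, and each relative position of clusters gives $1/T$. The contribution is of order $T^{2I-J+1}$.

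If $J\ge2$, irreducibility requires at least three lines leaving each cluster. Then $I\ge3J/2$, and the contribution is $O(T^5)$.

If $J=1$, each long line can be expanded at short times. It equals $a-bt^2/2+\dots$, with $a=\mathcal S[g]=O(T^2)$ and $b=\mathcal S[\omega^2g]=O(T^4)$. Only one or two long lines contribute below order $T^5$, so

$$
\Phi_T-\Phi_0=\tfrac12(k_0a+m_0b)+\tfrac12\Gamma a^2+O(T^5).
$$

The subscript 0 denotes values without the images, and $\Gamma$ is a static four-leg vertex.

The same counting applied to the self-energy gives $k=k_0+2\Gamma a+O(T^3)$ and $m=m_0+O(T)$. The vertex $\Gamma$ is thus absorbed into the stiffness at temperature $T$:

$$
\partial_T\Phi=\tfrac12\partial_T\mathcal S\big[(k+m\omega^2)g\big]+O(T^4).
$$

On the right, $k$ and $m$ are not differentiated.

The remainder $\delta\Pi=\Pi_h-k-m\omega^2$ starts with the term in which two long lines join two clusters. At real frequency it is $O(\omega(\omega^2+T^2))$. It cancels at first order, because $g=1/(\chi^{-1}+\Pi_h)$ implies

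$$
\ln\frac\chi g+\frac g\chi-1+(k+m\omega^2)g=\ln\big(1+\chi(k+m\omega^2)\big)+O(\delta\Pi^2).
$$

Substitution in Eq. [S9] gives Eq. [9].

*Replacing $\chi$ by the stationary point.* Eq. [1] says that $\partial_x\mathcal L=O(\delta\Pi)$. At real frequency the stationary point is $x_0\simeq i\tau\omega$, and Eq. [10] gives $|x-x_0||x+x_0|=O(\delta\Pi)$. Positivity of $\mathrm{Im}\,\chi$ gives $|x+x_0|\gtrsim\tau\omega$. Hence $\mathcal L(x)-\mathcal L(x_0)=O(\delta\Pi^2/\omega)$, which changes $s$ only at order $T^5$.

Finally $\mathrm{Im}\,\mathcal L=-\frac23D\tau^3\omega^3+O(\omega^5)$. So $s\simeq\frac{8\pi^3}{45}D(\tau T/\hbar)^3$, which gives Eq. [11].

*An anharmonic check.* The same method applies to the spherical spin glass with covariance $q^2/2+\lambda q^3/3$, where it can be tested directly at first order in $\lambda$. Set $\hbar=1$. At $\lambda=0$ one has $\chi^2=(2+\omega^2)\chi-1$ and $\chi_0=\tau=D=1$.

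Let $G(t)$ be the connected correlation. The first-order shift of the free energy is

$$
\delta F=-\frac\lambda6\Big(3q^2+3q\!\int\!G^2+\int\!G^3\Big).
$$

Put $a=\mathcal S[\chi]$ and $b=2\pi^3T^4/15$. Let $q_0$, $I_0=\int G^2$ and $I_2=\int t^2G^2$ denote values at $T=0$. Through order $T^4$,

$$
q=q_0-a,\qquad\int G^2=I_0+2a-b,\qquad\int G^3=\text{const}+3aI_0+3a^2+\tfrac32bI_2.
$$

All terms in $a$ and $a^2$ cancel, leaving $\delta F=\text{const}+\lambda b(q_0/2-I_2/4)$.

Eq. [11] corresponds to a thermal free energy $-D\tau^3b/3$. In this model $D=1$, $M_*=1+\lambda I_2/2$ and $\chi_0=1-\lambda q_0$ to first order. Expanding in $\lambda$ gives the same shift.

## 6. The scaling limit

This section is a scaling argument rather than a chain of inequalities. Logarithmic factors are ignored. By Sec. 4, $\chi_0\sim p^{-1/2}$ and $\ell\lesssim p$.

*Distribution of fields.* We use the classical solution near jamming [5, 17]. The contacts occupy $-h\sim\chi_0p$, with a density that vanishes as $|h|^\theta$. This power law is rounded at a scale $h_*$ that contains a weight of order $1/\chi_0$. Thus $h_*\sim p/\eta$, where $\eta=\chi_0^{-\theta/(1+\theta)}$ tends to 0. Eq. [S4] is then improved to

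$$
P(h)\lesssim\frac1{\chi_0p}\Big\{\eta+\Big(\frac{h_-}{\chi_0p}\Big)^\theta\Big\}.\tag{S10}
$$

Quantum fluctuations smooth the boundary condition of Parisi's equation only on the scale $\ell\ll h_*$. On the contact side, they change the mean deficit $1-u$ from $1/\chi_0$ to $c/\chi_0$. Neither effect alters this scaling solution.

*Weak contacts.* Apply the convexity of $f(\bar z)$ between the points where the force equals $f$ and $f/2$. By Sec. 2(b), these points are at most $C(f+\ell)$ apart when $f\gtrsim\sqrt\Delta/\chi_0$. Hence $1/k\le C(1+\ell/f)$.

Since $f\ge|h|/(1+\chi_0)$ for $h<0$, it follows that $1-u\le C(1/\chi_0+\ell/|h|)$ for $h<-\ell$. Integrating against Eq. [S10] gives

$$
[u(1-u)^2]\lesssim\eta/\chi_0,\qquad\text{whereas}\qquad[u(1-u)]=c/\chi_0.\tag{S11}
$$

The thermal case is different. There $k\sim f^2/T$ for weak contacts, and these contacts change the exponents [11].

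*Neglected terms.* At low frequency $g\simeq1/(k+1/\chi_0+|\omega|/\sqrt c)$. The frequency scale of an obstacle is therefore $k+1/\chi_0=1/(\chi_0(1-u))$. For $\omega\sim T/\hbar\sim\omega_*$, the expansion of Sec. 5 proceeds in powers of $1-u$.

The terms dropped in deriving Eq. [13] are $m$, $\delta\Pi$, the higher clusters, and the higher powers of $1/(\chi k)$. Each is at least of second order in $1-u$ and vanishes with $u$. Their sum is of the order of the first expression in Eq. [S11], while the terms kept are of order $1/\chi_0$.

The thermal energy at these temperatures is of order $\hbar\omega_*^2\ll\hbar$, so $p$ and $c$ keep their ground-state values. The relative correction to Eq. [13] is thus of order $\eta$, which on the jamming line is about $\hbar^{0.07}$.
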